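\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\simq}{\sim_{\bbQ}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\title[Thresholds of polarised del Pezzo surfaces]{Log canonical thresholds of polarised del Pezzo surfaces in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The global log canonical thresholds of anticanonically polarised non-singular del Pezzo surfaces were found by Cheltsov over $\mathbb C$ and by Martinez-Garcia in finite characteristic. Cheltsov asked for their values for all polarisations.

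We solve this problem in degree at least $2$, over any algebraically closed field. The inverse of the threshold is an explicit rational piecewise linear function of the polarisation. The bound on the degree is sharp: over every algebraically closed field we find a non-singular del Pezzo surface of degree $1$ and an ample line bundle whose threshold is irrational. We also answer a question of Rubinstein.
\end{abstract}

\maketitle

\section{Introduction and definitions}

We work over an algebraically closed field $k$ of arbitrary characteristic. All del Pezzo surfaces are non-singular.

\begin{dfn}
Let $L$ be an ample $\bbQ$-divisor on a non-singular projective surface $S$. The \emph{global log canonical threshold}, or \emph{$\alpha$-invariant}, of $(S,L)$ is
$$\alpha(S,L)=\inf\{\lct(S,D)\mid D\geq 0,\ D\simq L\}.$$
For integral $L$, we write $\alpha_m(S,L)$ for the same infimum over $D\in\frac1m|mL|$.
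\end{dfn}

Let $S$ be a del Pezzo surface with canonical class $K$ and degree $d=K^2$. The number $\alpha(S,-K)$ was computed by Cheltsov \cite{Ch08} for $k=\mathbb C$, and by Martinez-Garcia \cite[Thm.~1.6, Cor.~1.7]{MG} for all $k$. It always equals $\alpha_1(S,-K)$.

Other polarisations became important with Dervan's criterion for K-stability \cite{Der}, and Cheltsov posed the problem of computing $\alpha(S,L)$ for every ample $L$ \cite[Problem~1.5]{Ch16}. Apart from the toric surfaces (see \cite{JR}), the results we know of are partial and assume characteristic $0$. Estimates in low degree were obtained in \cite{Der,HW,CMG}. For $d=1$, Hong and Won \cite{HW} computed the contribution of curves and conjectured that it gives $\alpha(S,L)$ when $|-K|$ has no cuspidal member. Cheltsov \cite[Thm.~1.6]{Ch16} disproved this by computing $\alpha(S,-K+\lambda M)$ for a $(-1)$-curve $M$. Rubinstein asked whether $\alpha(S,L)=\alpha_1(S,L)$ for every ample $L\in\Pic(S)$, see \cite[\S1]{ACS}.

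To state our formula we fix some notation. The \emph{degree} of a $\bbQ$-divisor $D$ is $\deg D=-K\cdot D$. A \emph{line} is a $(-1)$-curve. A \emph{conic class} is a class $F\in\Pic(S)$ with $F^2=0$ and $\deg F=2$, that is, the class of a fibre of a conic bundle. A \emph{model} of $S$ is a birational morphism $S\to\bbP^2$ with numbered exceptional curves $E_1,\dots,E_r$, where $r=9-d$. We denote by $H$ the pull-back of $\mathcal O_{\bbP^2}(1)$, and by $\ell_{ij}$ the line in $|H-E_i-E_j|$. A \emph{cubic class} is the class $H$ of some model.

Suppose that $2\leq d\leq 6$ and that $L$ is nef. After finitely many quadratic transformations we reach a model \emph{adapted} to $L$, meaning that
\begin{equation}\label{eq:adapted}
L\simq hH-\sum_{i=1}^r m_iE_i,\qquad m_1\geq\dots\geq m_r,\qquad h\geq m_1+m_2+m_3 .
\end{equation}
The numbers $h$ and $m_i$ depend only on $L$. Put
\begin{equation}\label{eq:tau}
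\tau(L)=\begin{cases}
h-m_r & \text{if } d=5,6,\\[2pt]
\min\left\{h-m_r,\ \frac{\deg L-m_r}{2}\right\} & \text{if } d=3,4,\\[4pt]
\min\left\{h-m_7,\ \frac{\deg L+m_6-m_7}{2},\ \frac{\deg L+h-2m_7}{3}\right\} & \text{if } d=2.
\end{cases}
\end{equation}

\begin{dfn}\label{dfn:special}
Let $d=2$ or $d=3$. We call $B\in|-K|$ \emph{special} in the following three cases, and attach to it a number $\theta_B(L)$.
\begin{enumerate}[(i)]
\item $B$ is \emph{cuspidal}, i.e.\ irreducible with a cusp. Then
$$\theta_B(L)=\tfrac15(3h-m_1-m_2-m_3).$$
\item $B=B_1+B_2$ is \emph{tacnodal}, i.e.\ it has two components and they are tangent. Then
$$\theta_B(L)=\tfrac13\min L\cdot(F+F'),$$
taken over conic classes $F,F'$ with $F\cdot F'=F\cdot B_i=F'\cdot B_i=1$ for $i=1,2$.
\item $B=B_1+B_2+B_3$ consists of three lines through an \emph{Eckardt point}. Then
$$\theta_B(L)=\tfrac12\min L\cdot R,$$
taken over cubic classes $R$ with $R\cdot B_i=1$ for $i=1,2,3$.
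\end{enumerate}
\end{dfn}

There are finitely many conic and cubic classes, so only finitely many functions $\theta_B$ occur.

\begin{thm}[Main Theorem]\label{thm:main}
Let $S$ be a del Pezzo surface of degree $2\leq d\leq6$ over an algebraically closed field, and let $L$ be any ample $\bbQ$-divisor on $S$. Then
$$\frac1{\alpha(S,L)}=\begin{cases}
\tau(L) & \text{if } d=4,5,6,\\
\max\big(\{\tau(L)\}\cup\{\theta_B(L)\mid B\text{ special}\}\big) & \text{if } d=2,3.
\end{cases}$$
\end{thm}

The elementary case $d\geq7$ is recorded in Remark \ref{rmk:toric}. For $L=-K$ we get $\tau=2,2,\frac32,1,1$ in degrees $6,5,4,3,2$, and $\theta_B=\frac65,\frac43,\frac32$ for the three kinds of special curves. These are the inverses of the thresholds in \cite{Ch08,MG}.

\begin{cor}\label{cor:level}
Let $d\geq2$ and let $L\in\Pic(S)$ be ample. Then $\alpha(S,L)=\alpha_m(S,L)$ for some $m\leq3$. We can take $m\leq2$ if $d\geq3$, and $m=1$ if $d\geq5$. On the other hand, for every $S$ of degree $4$ and every line $E\subset S$,
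$$\alpha(S,-3K+E)=\tfrac2{11}<\alpha_1(S,-3K+E).$$
\end{cor}

So Rubinstein's question has a positive answer for $d\geq5$ and a negative answer for $d=4$.

One would like to remove the hypothesis $d\geq2$, or at least to know that in degree $1$ the threshold is computed by some divisor. For anticanonical polarisations this last property is predicted by a conjecture of Tian (see \cite[Conj.~1.4]{MG}), which Birkar proved in characteristic $0$ when the threshold is at most $1$ \cite[Thm.~1.7]{Bir}. For other polarisations it is false.

\begin{thm}\label{thm:irrational}
Let $S$ be a del Pezzo surface of degree $1$ with a point $p$ that lies on exactly two lines $M$ and $M'$, and suppose that $(M\cdot M')_p=3$. Then there is $\zeta\in\Pic(S)$ such that, for every integer $n\geq9$, the divisor $L_n=n(-3K+2M)+\zeta$ is ample and
$$\alpha(S,L_n)=\frac{4}{15n-2\sqrt6}.$$
In particular $\alpha(S,L_n)<\alpha_m(S,L_n)$ for all $m$. Such surfaces exist over every algebraically closed field.
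\end{thm}

Hence no rational piecewise linear formula can cover degree $1$. Earlier counterexamples to Tian's conjectures on the numbers $\alpha_m$ appear in \cite{ACS,Jin}. We do not compute $\alpha(S,L)$ for all $L$ in degree $1$. In particular we do not decide whether the formula of Hong and Won holds for a general surface.

\subsection{Organisation of the article and techniques used}
The proofs in \cite{Ch08,MG} use convexity to remove curves from the support of a divisor. This needs auxiliary divisors in the class $L$, which are hard to control as $L$ varies. Instead we scale the divisor until it is strictly log canonical, and study a monomial valuation that computes its threshold. No vanishing theorem is needed.

Section \ref{sec:tools} contains the local tools and the divisors that attain $\tau$ and $\theta_B$. It reduces Theorem \ref{thm:main} to Proposition \ref{prop:key}, which is proved in sections \ref{sec:high}, \ref{sec:three} and \ref{sec:two}. In degree $2$ we contract a well-chosen line and apply a lemma on cubic surfaces.

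Section \ref{sec:one} proves Theorem \ref{thm:irrational}. Two lines with contact of order $3$ are the configuration found by Cheltsov \cite{Ch16}, whose theorem gives $\alpha(S,-3K+2M)=\frac4{15}$ over $\mathbb C$. We show that a blow-up of $S$ has an irrational nef class of square $0$, and that this class controls the threshold of a nearby polarisation. The class is obtained by iterating two involutions. Laface and Ugaglia \cite{LU} used such an iteration to construct irrational Seshadri constants.

\section{Basic tools}\label{sec:tools}

\subsection{Results in log canonicity}
In this subsection $S$ is any non-singular projective surface. Let $x,y$ be local parameters at $p\in S$ and let $t>0$ be rational. The \emph{monomial valuation} $v_t$ gives weight $1$ to $x$ and weight $t$ to $y$. We evaluate it on $\bbQ$-divisors through local equations. The \emph{initial form} of a curve is the part of lowest weight of its equation, up to a scalar.

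If $t=b/a$ in lowest terms, the weighted blow-up with weights $(a,b)$ has an exceptional curve $e$ with $\ord_e=av_t$, with $e^2=-1/ab$, and with log discrepancy $a+b$. Therefore $v_t(D)\leq1+t$ when $(S,D)$ is log canonical at $p$. Also, effective $\bbQ$-divisors $C,C'$ without common components satisfy
\begin{equation}\label{eq:bezout}
(C\cdot C')_p\geq\frac{v_t(C)\,v_t(C')}{t}.
\end{equation}
We will use \eqref{eq:bezout}, and the inequality $\mult_pC\geq v_t(C)/t$ for $t\geq1$, without further comment. For $1\leq t\leq2$, the valuation $v_t$ depends only on $t$ and on the tangent direction of $y=0$.

\begin{dfn}
A \emph{critical triple} $(D,p,v)$ consists of an effective $\bbQ$-divisor $D$ with all coefficients smaller than $1$, a point $p$ at which $(S,D)$ is log canonical, and a monomial valuation $v=v_t$ at $p$ with $t\geq1$ and $v(D)=1+t$.
\end{dfn}

The next lemma is well known, compare \cite{Kaw}. We include a proof valid in all characteristics.

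\begin{lem}\label{lem:exists}
Let $(S,D)$ be log canonical but not klt, with $D$ effective and all its coefficients smaller than $1$. Then $D$ is part of a critical triple.
\end{lem}

\begin{proof}
Take a shortest chain of blow-ups, with centres $p=p_1,\dots,p_n$ and exceptional curves $e_i\ni p_{i+1}$, such that $e_n$ has log discrepancy $0$ for $(S,D)$. Call $p_i$ \emph{satellite} if it lies on two exceptional curves, and \emph{free} otherwise. If a chain consists of free points followed by satellite points, choose $y=0$ through all the free points. Then every blow-up is toric, and the last exceptional curve gives a monomial valuation with $t\geq 1$.

So suppose that $p_i$ is satellite and $p_{i+1}$ is free, with $i$ minimal. Then $e_i$ is monomial with coprime weights $a,b\geq2$. Let $D_i$ be the strict transform of $D$. The coefficient of $e_i$ in the log pull-back of $D$ is smaller than $1$, so $D_i+e_i$ is not log canonical at $p_{i+1}$. Inversion of adjunction \cite[Lemma~2.5(iii)]{MG} then gives $D_i\cdot e_i>1$. Hence
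$$\ord_{e_i}(D)\geq ab\,(D_i\cdot e_i)>a+b,$$
which contradicts log canonicity.
\end{proof}

\begin{lem}\label{lem:slope}
Let $(D,p,v)$ be critical and let $D=\Delta+\Omega$ with $\Delta,\Omega\geq0$.
\begin{enumerate}[(i)]
\item If the initial forms of all components of $\Delta$ are powers of $x$, then $v(\Delta)\leq1$ and $v(\Omega)\geq t$.
\item If they are powers of $y$, then $v(\Delta)\leq t$ and $v(\Omega)\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), take $t'$ slightly smaller than $t$. Then
$$1+t'\geq v_{t'}(D)\geq v(\Delta)+\tfrac{t'}{t}\big(1+t-v(\Delta)\big),$$
which gives $v(\Delta)\leq1$. In (ii), take $t'$ slightly larger than $t$. Then
$$1+t'\geq v_{t'}(D)\geq\tfrac{t'}{t}v(\Delta)+1+t-v(\Delta),$$
which gives $v(\Delta)\leq t$.
\end{proof}

Fix a critical triple and a curve (or branch) $\Gamma$ through $p$, non-singular at $p$. Then $1\leq v(\Gamma)\leq t$. We call $\Gamma$ \emph{tangent} if $v(\Gamma)>1$, and \emph{followed} if $v(\Gamma)=t$. If $\Gamma$ is not followed, then $v(\Gamma)$ is an integer and the initial form of $\Gamma$ is $x^{v(\Gamma)}$. If $1<t<2$, a tangent curve is followed and has initial form $y$.

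\begin{lem}\label{lem:smooth}
Let $\Gamma\ni p$ be an irreducible curve, non-singular at $p$, with coefficient $c$ in $D$. Put $I(\Gamma)=((D-c\Gamma)\cdot\Gamma)_p$. Then
$$I(\Gamma)\geq\begin{cases}1+(1-c)t&\text{if $\Gamma$ is followed,}\\ v(\Gamma)&\text{otherwise.}\end{cases}$$
In particular $I(\Gamma)\geq1$, and $c+I(\Gamma)\geq2$ if $\Gamma$ is tangent or followed.
\end{lem}

\begin{proof}
Apply \eqref{eq:bezout}, together with Lemma \ref{lem:slope}(i) in the second case.
\end{proof}

\subsection{del Pezzo surfaces}
For the rest of this section $S$ is a del Pezzo surface of degree $2\leq d\leq6$. We recall some facts about its Picard lattice, see \cite[Ch.~IV]{Man} and \cite[Ch.~8]{Dol}.

The effective cone is generated by the lines. The Weyl group $W$ is generated by the reflections $s_\rho(X)=X+(X\cdot\rho)\rho$ in the simple roots $H-E_1-E_2-E_3$ and $E_i-E_{i+1}$. It is finite, it permutes the bases given by models, and it is transitive on lines. Every orbit meets the chamber \eqref{eq:adapted} exactly once. We reach the chamber from a class $X$ by repeatedly reflecting in simple roots $\rho$ with $X\cdot\rho<0$.

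A nef class in the chamber is a non-negative combination of
\begin{equation}\label{eq:generators}
H,\quad H-E_1,\quad 2H-E_1-E_2,\quad 3H-E_1-\dots-E_j\quad(3\leq j\leq r),
\end{equation}
with integer coefficients if the class is integral. This has three consequences.

First, each class in \eqref{eq:generators} is $\ell_{12}$ plus an effective divisor. Hence every irreducible curve is linearly equivalent to a line plus an effective divisor.

Second, every integral class in the effective cone is effective: subtract lines that meet it negatively until it is nef.

Third, the nef cone is generated by conic and cubic classes. Indeed $2H-E_1-E_2$ is a sum of two conic classes, and in degree at most $6$ the sum of all conic classes is $W$-invariant, hence proportional to the anticanonical class.

Write $nH-\sum n_iE_i$ as $(n;n_1,\dots,n_r)$. Up to order and zero entries, the conic classes are
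$$(1;1),\ (2;1^4),\ (3;2,1^5),\ (4;2^3,1^4),\ (5;2^6,1),$$
and the cubic classes are
\begin{gather*}
(1;0),\ (2;1^3),\ (3;2,1^4),\ (4;2^3,1^3),\ (4;3,1^6),\ (5;2^6),\\
(5;3,2^3,1^3),\ (6;3^2,2^4,1),\ (7;3^4,2^3),\ (8;3^7).
\end{gather*}

\subsection{Auxiliary $\bbQ$-divisors}
For a nef $\bbQ$-divisor $L$ and an irreducible curve $C$, let $T_L(C)$ be the largest $s$ such that $L-sC$ lies in the effective cone. Consider the nef classes
$$N_1=H-E_r,\qquad
N_2=\begin{cases}-K-E_r&(r=5,6),\\-K-E_7+E_6&(r=7),\end{cases}\qquad
N_3=-K+H-2E_7\quad(r=7).$$
Each is used only for the indicated values of $r$. We have $N_j\cdot E_r=j$, and \eqref{eq:tau} says that $\tau(L)=\min_j L\cdot N_j/j$ in an adapted model.

\begin{lem}\label{lem:curves}
Let $L$ be nef.
\begin{enumerate}[(i)]
\item For every line $E$ there is a model with $E_r=E$ and $T_L(E)=\min_jL\cdot N_j/j$.
\item In a model adapted to $L$ we have $T_L(E_r)=\tau(L)$. Moreover $T_L(C)\leq\tau(L)$ for every irreducible curve $C$, and $L\cdot E\geq m_r$ for every line $E$.
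\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $W'\subset W$ be generated by the simple reflections that fix $E_r$. Using $W$ and then $W'$, choose a model with $E_r=E$, with $m_1\geq\dots\geq m_{r-1}$, and with $h\geq m_1+m_2+m_3$ if $r\geq4$. We prove the formula in any such model.

By duality, $T_L(E)$ is the minimum of $L\cdot N/n_r$ over the conic and cubic classes $N=(n;n_1,\dots,n_r)$ with $n_r\geq1$. Moving $N$ into the chamber of $W'$ preserves $n_r$ and does not increase $L\cdot N$. So we may assume that $n_1\geq\dots\geq n_{r-1}$, and that $n\geq n_1+n_2+n_3$ if $r\geq4$. The lists above then leave only
$$N_1,\qquad N_1+\ell_{12},\qquad N_2,\qquad N_2+E_5\ \ (r\geq6),\qquad N_3.$$
Since $L$ is nef, the second and fourth can be discarded.

(ii) An adapted model is of the kind used in (i), so $T_L(E_r)=\tau(L)$. The only line in the chamber is $E_r$. For any other line $E$ there is a simple root $\rho$ with $E\cdot\rho<0\leq L\cdot\rho$. Then $L\cdot s_\rho(E)\leq L\cdot E$. Also, for $s\geq0$, the class $L-s\,s_\rho(E)$ lies on the segment joining $L-sE$ and $s_\rho(L-sE)$. As the effective cone is convex and $W$-invariant, $T_L(s_\rho(E))\geq T_L(E)$. Iterating, we get $L\cdot E\geq m_r$ and $T_L(E)\leq T_L(E_r)$. Finally, any $C$ is linearly equivalent to a line $E$ plus an effective divisor, so $T_L(C)\leq T_L(E)$.
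\end{proof}

Let $B$ be a special curve with singular point $p$. Put $t_B=\frac32,\ 2,\ 1$ in cases (i), (ii), (iii) of Definition \ref{dfn:special}. Let $v_B$ be the monomial valuation at $p$ with $t=t_B$, where $y=0$ is tangent to $B$ in the first two cases.

\begin{lem}\label{lem:special}
For ample $L$, the maximum of $v_B(D)$ over effective $D\simq L$ is $(1+t_B)\,\theta_B(L)$. If $L$ is integral, it is attained in $|L|$.
\end{lem}

\begin{proof}
Since $B$ is singular at $p$, every line through $p$ is a component of $B$. So the contractions below are isomorphisms near $p$. In each case we prove the upper bound and then give a divisor that attains it. This divisor is integral when $L$ is.

\emph{$B$ is cuspidal.} Take an adapted model and contract $E_4,\dots,E_r$. The image $\bar B$ of $B$ is anticanonical, with $\bar B^2=6$ and $v_B(\bar B)=3$. Write the image of $D$ as $c\bar B+\Omega$, where $\Omega$ does not contain $\bar B$. Then
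$$3h-m_1-m_2-m_3=6c+\Omega\cdot\bar B\geq6c+2v_B(\Omega)=2v_B(D).$$
Choose $Z\in|H|$ with $v_B(Z)\geq\frac32$, and $\Gamma_i\in|H-E_i|$ through $p$. Equality holds for
$$m_4B+(h-m_1-m_2-m_3)Z+\sum_{i\leq3}(m_i-m_4)\Gamma_i+\sum_{i>4}(m_4-m_i)E_i.$$

\emph{$B$ is tacnodal.} One component is a line, which is $\ell_{12}$ in some model. So $(H-E_3,H-E_4)$ is a pair as in Definition \ref{dfn:special}(ii). Among all such pairs, take $(F,F')$ with $L\cdot(F+F')$ minimal. It defines a birational morphism $S\to\bbP^1\times\bbP^1$. The images of $B_1$ and $B_2$ span a pencil of $(1,1)$-curves with $v_B\geq2$ and no fixed component. Intersecting with a general member gives $v_B(D)\leq L\cdot(F+F')$.

Let $e_j$ be the contracted lines and write $L\simq aF+a'F'-\sum n_je_j$. We have $B_i\sim F+F'-\sum_{j\in J_i}e_j$, where the non-empty sets $J_1,J_2$ partition the indices. Number the $e_j$ so that $i\in J_i$ and $n_i=\max_{j\in J_i}n_j$ for $i=1,2$. The conic class $F+F'-e_1-e_2$ can replace either member of the pair $(F,F')$. By minimality, $a,a'\geq n_1+n_2$. Let $\Gamma\in|F|$ and $\Gamma'\in|F'|$ pass through $p$. The divisor
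$$n_1B_1+n_2B_2+(a-n_1-n_2)\Gamma+(a'-n_1-n_2)\Gamma'+\sum_{i=1,2}\sum_{j\in J_i}(n_i-n_j)e_j$$
has class $L$ and valuation at least $a+a'=L\cdot(F+F')$.

\emph{$B$ has an Eckardt point.} All triangles of lines are $W$-equivalent to $\ell_{12}+\ell_{34}+\ell_{56}$, so there are classes $R$ as in Definition \ref{dfn:special}(iii). Take one with $L\cdot R$ minimal, and write $L\simq nH-\sum n_iE_i$ in the model with $H=R$. Pushing forward to $\bbP^2$ gives $\mult_pD\leq n$. We may assume that $B=\ell_{12}+\ell_{34}+\ell_{56}$ and that $n_i\geq n_{i+1}$ for $i=1,3,5$. Comparing $R$ with $2H-E_1-E_3-E_5$ gives $n\geq n_1+n_3+n_5$. With $Z\in|H|$ through $p$, equality holds for
\[(n-n_1-n_3-n_5)Z+\sum_{i=1,3,5}\big(n_i\ell_{i,i+1}+(n_i-n_{i+1})E_{i+1}\big).\qedhere\]
\end{proof}

The next three sections prove the following statement.

\begin{prop}\label{prop:key}
Let $2\leq d\leq6$, and let $(D,p,v)$ be a critical triple on $S$ with $D$ nef and $\tau(D)<1$. Then $d\leq3$ and $v=v_B$ for a special curve $B$.
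\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:key}]
Let $\mu$ be the right-hand side of the formula. Lemmas \ref{lem:curves} and \ref{lem:special} give $\alpha(S,L)\leq1/\mu$. Suppose that an effective $D_0\simq L$ has threshold $\gamma<1/\mu$, and put $D=\gamma D_0$. Then $\tau(D)<1$, so all coefficients of $D$ are smaller than $1$ by Lemma \ref{lem:curves}. By Lemma \ref{lem:exists} and Proposition \ref{prop:key}, there is a special curve $B$ with $v_B(D)=1+t_B$. Lemma \ref{lem:special} gives $\gamma\,\theta_B(L)\geq1$, a contradiction.
\end{proof}

From now on, when we write $D=\sum c_iC_i+\Omega$, it is understood that $\Omega$ is effective and contains none of the curves $C_i$.

\section{del Pezzo surfaces of degree at least 4}\label{sec:high}

The first lemma holds in every degree.

\begin{lem}\label{lem:fibre}
Let $(D,p,v)$ be a critical triple on a del Pezzo surface.
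\begin{enumerate}[(i)]
\item Let $F$ be a conic class. If the member of $|F|$ through $p$ has only one component $\Gamma$ through $p$, then $D\cdot F\geq I(\Gamma)$.
\item In any model with $r\geq1$ there is an $i$ with $D\cdot(H-E_i)\geq1$. In particular $h-m_r\geq1$ in a model adapted to $D$.
\end{enumerate}
\end{lem}

\begin{proof}
The components of $D$ through $p$, other than $\Gamma$, are horizontal for the conic bundle. This gives (i). For (ii), choose $i$ so that $p\notin E_j$ for all $j\neq i$. The singular members of $|H-E_i|$ are the curves $\ell_{ij}+E_j$, so none of them is singular at $p$. Now apply (i) and Lemma \ref{lem:smooth}.
\end{proof}

\begin{lem}\label{lem:quartic}
Let $d=4$ and let $(D,p,v)$ be critical. Then $\deg D-D\cdot E\geq2$ for at least six lines $E$.
\end{lem}

\begin{proof}
For each of the $16$ lines $E$, the class $-K-E$ is a cubic class. Its model contracts the five lines that meet $E$. As $S$ contains no triangle of lines, at most two lines pass through $p$. Each of them meets five lines. So for at least six choices of $E$ the model is an isomorphism near $p$.

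For such an $E$, push $D$ forward to $\bbP^2$. Let $\ell$ be the straight line through $p$ tangent to $y=0$, and let $c$ be its coefficient. Since $\ell^2=1$, Lemma \ref{lem:smooth} gives $D\cdot(-K-E)\geq c+I(\ell)\geq2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} for $d\geq4$]
We have $h-m_r\geq1$ by Lemma \ref{lem:fibre}. If $d=4$, then also $\deg D-m_5\geq2$ by Lemmas \ref{lem:quartic} and \ref{lem:curves}(ii). So $\tau(D)\geq1$, against the hypothesis.
\end{proof}

\begin{rmk}\label{rmk:toric}
If $S$ is the blow-up of at most two points of $\bbP^2$, then $1/\alpha(S,L)=L\cdot H$. If $S=\bbP^1\times\bbP^1$ and $L$ has bidegree $(a,b)$, then $1/\alpha(S,L)=\max\{a,b\}$. Indeed, these numbers occur as the coefficient of a straight line through the points, or of a ruling, in a divisor that is integral if $L$ is. Intersecting with $H$ and $H-E_i$, or with the rulings, shows that no coefficient is larger. A smaller threshold would give a critical triple, which Lemma \ref{lem:fibre} excludes (on $\bbP^2$, use Lemma \ref{lem:smooth}).
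\end{rmk}

\begin{proof}[Proof of Corollary \ref{cor:level}, assuming Theorem \ref{thm:main}]
By Remark \ref{rmk:toric} we may assume $d\leq6$. If $1/\alpha(S,L)=\theta_B(L)$, then $m=1$ works by Lemma \ref{lem:special}. Otherwise $1/\alpha(S,L)=\tau(L)=L\cdot N_j/j$ for some $j$. The class $jL-(L\cdot N_j)E_r$ is integral and lies in the effective cone. So it is effective, and $m=j$ works.

Now let $d=4$ and $L=-3K+E_5=(9;3,3,3,3,2)$. Then $\deg L=13$ and $\tau(L)=\frac{11}2$. The coefficients of any $Z\in|L|$ are at most $5$. If $\lct(S,Z)=\frac2{11}$, then $\frac2{11}Z$ is part of a critical triple, and Lemma \ref{lem:quartic} gives six lines $E$ with $L\cdot E\leq2$. But $E_5$ is the only such line.
\end{proof}

\section{del Pezzo surfaces of degree 3}\label{sec:three}

Let $S$ be a cubic surface with a critical triple $(D,p,v)$. Let $B$ be the section of $S$ by its tangent plane at $p$. It is a reduced plane cubic, singular at $p$, and it contains all lines through $p$.

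\begin{lem}\label{lem:cubic}
If $\deg D<3$, then one of the following holds.
\begin{enumerate}[(i)]
\item Some line through $p$ is tangent.
\item We have $t=1$, and the coefficients in $D$ of the lines through $p$ add up to more than $1$.
\item The curve $B$ is cuspidal, $v=v_B$, and the coefficient of $B$ in $D$ exceeds $\frac23$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that (i) and (ii) fail. We show that either (iii) holds or $\deg D\geq3$.

\smallskip
\textbf{Case 1: $B$ is irreducible, and either $t=1$ or $y$ divides the quadratic part of its equation.} Write $D=cB+\Omega$ and $b=v(B)$. Then
$$\deg D\geq3c+\frac{b\,v(\Omega)}t,\qquad v(\Omega)=1+t-cb.$$
There are four possibilities.
\begin{itemize}
\item If $t=1$, or $B$ has a node with a followed branch, then $b=1+t$. So $\deg D\geq3c+4(1-c)\geq3$.
\item If $B$ has a node whose tangent branch is not followed, or a cusp and $t>\frac32$, then its initial form is $x^b$ with $b\geq3$. Lemma \ref{lem:slope}(i) gives $\deg D\geq b\geq3$.
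\item If $B$ has a cusp and $1<t<\frac32$, then its initial form is $y^2$. Lemma \ref{lem:slope}(ii) gives $2c\leq1$, so $v(\Omega)\geq2-2c$ and $\deg D\geq4-c\geq3$.
\item If $B$ has a cusp and $t=\frac32$, then $v=v_B$ and $3>\deg D\geq5-3c$. This is (iii).
\end{itemize}

From now on we exclude Case 1. Let $\Delta$ be the part of $D$ supported on $B$ if $B$ is irreducible, and the part supported on the lines through $p$ otherwise. Put $\sigma=v(\Delta)$, so that $\deg\Delta\geq\sigma$. We have $\sigma\leq1$. This follows from Lemma \ref{lem:slope}(i) if $t>1$, and from the failure of (ii) if $t=1$. Hence
$$\mult_p(D-\Delta)\geq1+\frac{1-\sigma}{t}\geq1.$$
If $p$ is an Eckardt point, intersecting $D-\Delta$ with $B$ gives $\deg D\geq3$. So we may assume that $\mult_pB=2$.

\smallskip
\textbf{Case 2: $t\leq2$.} Every component $C$ of $D-\Delta$ satisfies $\deg C\geq2\mult_pC$. Indeed, either $C\not\subset B$, or $C$ is a conic, or $C$ is a line that misses $p$. So
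$$\deg D\geq\sigma+2+\frac{2(1-\sigma)}t\geq3.$$

\textbf{Case 3: $t>2$.} As $h^0(S,-K)=4$, there is $Z\in|-K|$ whose local equation contains none of the monomials $1,x,x^2$.

Suppose that $Z$ is non-singular at $p$. Its component $\Gamma$ through $p$ has $v(\Gamma)\geq\min\{3,t\}$, so it is not a line. If $c$ is its coefficient in $D$, then $\deg D\geq2c+I(\Gamma)$. By Lemma \ref{lem:smooth}, either $I(\Gamma)\geq1+2(1-c)$ or $I(\Gamma)\geq3$. In both cases $\deg D\geq3$.

Suppose that $Z=B$. Then $y$ divides the quadratic part of the equation of $B$. So $B$ is reducible and has a tangent component, which is not a line. Thus $B=\Gamma+M$, with $\Gamma$ a conic, $s=v(\Gamma)\geq2$ and $v(M)=1$. Write $D=c\Gamma+c'M+\Omega$. Then
$$\deg D\geq2c+c'+\frac{(s+1)\,v(\Omega)}t.$$
If $s<t$, then $v(\Omega)\geq t$ by Lemma \ref{lem:slope}(i), and $\deg D\geq3$. If $s=t$, then
\[\deg D\geq2c+c'+v(\Omega)=1+2c+(1-c)t\geq3.\qedhere\]
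\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} for $d=3$]
By Lemma \ref{lem:fibre}(ii), the hypothesis $\tau(D)<1$ means that $\deg D-m_6<2$. The conic classes are the classes $-K-E$ with $E$ a line, and $-2K$ is a sum of three of them. So Lemma \ref{lem:curves}(ii) gives
\begin{equation}\label{eq:cubic}
D\cdot F<2\quad\text{for every conic class }F,\qquad\text{and}\qquad\deg D<3.
\end{equation}

A line or irreducible conic through $p$ is the only component through $p$ of a fibre of some conic bundle. (For a line, add one of the ten lines that meet it, chosen to miss $p$.) So by \eqref{eq:cubic} and Lemmas \ref{lem:fibre}(i) and \ref{lem:smooth}, every tangent line or conic is followed.

In case (iii) of Lemma \ref{lem:cubic} we are done. In the other two cases there is a followed line $M$ through $p$. Write $B=M+C$, so that $C$ has a conic class and $M\cdot C=2$.

\smallskip
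\textbf{Case 1: $B$ has a node at $p$.} (The dichotomy here is that of Cheltsov's inequality \cite[Thm.~13]{Ch13}.) Let $\Gamma$ be the component of $C$ through $p$, and write $D=cM+c'\Gamma+\Omega$. As $v(\Gamma)=1$, we have
$$u:=v(\Omega)=(1-c')+(1-c)t.$$
From $2>D\cdot C\geq2c+u/t$ we get $(1-c)t>1-c'$, so $u>2(1-c')$. If $\Gamma$ is a line, then $M$ is contained in a member of $|-K-\Gamma|$, and $D\cdot(-K-\Gamma)\geq2c'+u>2$. If $\Gamma=C$, then
$$\deg D\geq c+2c'+u+\frac ut>c+2+(1-c)=3.$$
Both conclusions contradict \eqref{eq:cubic}.

\smallskip
\textbf{Case 2: $p$ is an Eckardt point.} If $t=1$, then $v=v_B$. Suppose $t>1$, and write $C=M_1+M_2$ and $D=cM+c_1M_1+c_2M_2+\Omega$. Lemma \ref{lem:slope}(i) gives $c_1+c_2\leq1$, so $v(\Omega)\geq(1-c)t$. Then $D\cdot C\geq2c+2v(\Omega)/t\geq2$, contradicting \eqref{eq:cubic}.

\smallskip
\textbf{Case 3: $B$ is tacnodal.} Only one line passes through $p$, so we are in case (i) of Lemma \ref{lem:cubic}. Then $M$ and $C$ are both tangent, hence followed, and $2=M\cdot C\geq t>1$. If $t=2$, then $v=v_B$. If $t<2$, write $D=cM+c'C+\Omega$. Lemma \ref{lem:slope}(ii) gives $c+c'\leq1$, so $v(\Omega)\geq2-c-c'$. Then $\deg D\geq c+2c'+2v(\Omega)\geq4-c$, contradicting \eqref{eq:cubic}.
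\end{proof}

\section{del Pezzo surfaces of degree 2}\label{sec:two}

Let $d=2$. Every line $E$ has a \emph{conjugate} line $E'\sim-K-E$, with $E\cdot E'=2$. Any other line meets exactly one of $E$ and $E'$, with intersection number $1$. Every conic bundle has six singular fibres.

\begin{lem}\label{lem:four}
Let $M_1,M_2$ be lines through $p$ with $M_1\cdot M_2=1$. Then there are lines $M_3,M_4$ such that $M_i\cdot M_j=1$ for $i\neq j$, $\sum M_i\sim-2K$, and every line through $p$ is one of the $M_i$. In particular no point lies on more than four lines.
\end{lem}

\begin{proof}
If two conjugate lines pass through a point, no third line does. So no two lines through $p$ are conjugate. Write another singular member of $|M_1+M_2|$ as $M_3'+M_4'$. If a third line passes through $p$, its conjugate is disjoint from $M_1+M_2$, so we can take $M_3$ to be that line. The intersection numbers and the relation $\sum M_i\sim-2K$ follow at once. Any further line meets $\sum M_i$ with multiplicity $2$, so it cannot pass through a point of three of the $M_i$.
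\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} for $d=2$]
Assume that $v$ is not of the form $v_B$. By Lemma \ref{lem:fibre}(ii), in a model adapted to $D$ we have
\begin{equation}\label{eq:alternative}
\deg D<2\qquad\text{or}\qquad\deg D+h-2m_7<3.
\end{equation}
Call a line $E$ \emph{short} if $\deg D+D\cdot E<3$. We claim that every conjugate pair contains a short line. In the first case of \eqref{eq:alternative}, this follows from $D\cdot E+D\cdot E'=\deg D$. In the second case all the lines $E_i$ and $\ell_{ij}$ are short, because
$$m_i\leq h-m_2-m_3\leq h-2m_7,\qquad h-m_i-m_j\leq h-2m_7.$$
These $28$ lines represent all the conjugate pairs, which proves the claim. In particular $\deg D<3$.

Let $E$ be a short line with $p\notin E$. Contracting it gives a critical triple on a cubic surface, of degree $\deg D+D\cdot E<3$. The lines of this cubic surface are the images of the lines disjoint from $E$. Suppose that case (iii) of Lemma \ref{lem:cubic} holds. The strict transform of the cuspidal curve is not in $|-K|$, by our assumption on $v$. So it is in $|-K+E|=|2E+E'|$, and $T_D(E)>\frac43$. This contradicts $\tau(D)<1$. We conclude:
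\begin{itemize}
\item[$(*)$] If $E$ is short and $p\notin E$, then either some tangent line is disjoint from $E$, or $t=1$ and the lines through $p$ disjoint from $E$ have total coefficient greater than $1$.
\end{itemize}
Such lines $E$ exist by Lemma \ref{lem:four}. Two distinct tangent lines meet with multiplicity at least $2$, so they are conjugate. This leaves three cases.

\smallskip
\textbf{Case 1: $t=1$.} By $(*)$, two non-conjugate lines pass through $p$. Take $M_1,\dots,M_4$ as in Lemma \ref{lem:four}, renumbered so that their coefficients in $D$ satisfy $a_1\geq a_2\geq a_3\geq a_4$. We have
$$M_2+M_3+M_4\sim M_1+2M_1',\quad M_1+M_2+M_3\sim M_4+2M_4',\quad M_1+M_2\sim M_3'+M_4'.$$
From $D\geq a_1M_1+a_4(M_2+M_3+M_4)$ and $D\geq(a_2-a_3)(M_1+M_2)+a_3(M_1+M_2+M_3)$ we therefore get
\begin{equation}\label{eq:pairs}
a_1+a_4\leq T_D(M_1)<1,\qquad a_2+a_3\leq T_D(M_4')<1.
\end{equation}
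Let $E$ be a component of a singular member of $|M_1+M_4|$ other than $M_1+M_4$ and $M_2'+M_3'$. Among the $M_i$, the line $E$ is disjoint exactly from $M_1$ and $M_4$, and $E'$ is disjoint exactly from $M_2$ and $M_3$. Neither is one of the $M_i$, so neither contains $p$. One of them is short, and then $(*)$ contradicts \eqref{eq:pairs}.

\smallskip
\textbf{Case 2: there is exactly one tangent line $M$.} Write $D=cM+c'M'+\Omega$. Since $(M\cdot M')_p\leq1$, Lemma \ref{lem:smooth} gives
$$\deg D\geq c+c'+(\Omega\cdot M)_p\geq c+I(M)\geq2.$$
So the second case of \eqref{eq:alternative} holds, and all $E_i$ and $\ell_{ij}$ are short. Up to renumbering, $M$ is $E_1$, $\ell_{12}$, $\ell_{12}'$ or $E_1'$. In each case $M$ has positive intersection with at least five of the lines $E_i,\ell_{ij}$. At most three of these contain $p$, and any other one contradicts $(*)$.

\smallskip
\textbf{Case 3: two conjugate lines $M$ and $M'$ are tangent.} Then $B=M+M'$ is tacnodal, and $t\neq2$ because $v\neq v_B$. Write $D=cM+c'M'+\Omega$.

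If $t<2$, Lemma \ref{lem:slope}(ii) gives $c+c'\leq1$. Then $v(\Omega)\geq2-c-c'$ and $\deg D\geq c+c'+2v(\Omega)\geq3$, which is false. So $t>2$, and $v(M),v(M')\geq2$. If neither line is followed, Lemma \ref{lem:slope}(i) gives $\deg D\geq4v(\Omega)/t\geq4$, which is also false. So we may assume that $M$ is followed. Then $v(M')=2$, because $M\cdot M'=2$.

Choose a model with $E_7=M$ as in Lemma \ref{lem:curves}(i). In this model
$$N_1\cdot M=N_1\cdot M'=1,\qquad N_2\sim M'+E_6,\qquad N_3\sim M'+N_1.$$
The only lines through $p$ are $M$ and $M'$. So the member $\Gamma$ of $|N_1|$ through $p$ is irreducible, and $v(\Gamma)=1$. Write $\Omega=e\Gamma+\Omega_0$. Lemma \ref{lem:slope}(i) gives $2c'+e\leq1$, so $v(\Omega_0)\geq(1-c)t$. Lemma \ref{lem:smooth} gives $I(M')\geq2$. Using Lemma \ref{lem:fibre}(i) for $N_2$, we obtain
\begin{align*}
D\cdot N_1&\geq c+c'+v(\Omega_0)/t\geq1+c',\\
D\cdot N_2&\geq I(M')\geq2,\\
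D\cdot N_3&\geq\big(I(M')-c'\big)+(1+c')\geq3.
\end{align*}
Hence $\tau(D)\geq T_D(M)\geq1$, a contradiction.
\end{proof}

This completes the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:level}.

\section{del Pezzo surfaces of degree 1}\label{sec:one}

In this section we prove Theorem \ref{thm:irrational}. On a del Pezzo surface of degree $1$, all anticanonical curves are irreducible. The Bertini involution $\beta$ acts as $-1$ on $K^\perp$. Two lines have intersection number $3$ exactly when $\beta$ exchanges them, and then their sum lies in $|-2K|$.

\subsection{Construction of the surfaces}

\begin{lem}
Let $x_0,x_1,z,w$ be coordinates on $\bbP(1,1,2,3)$, and let $f_i(x_0,x_1)$ be general forms of degree $i$. Then the surface
$$S:\quad w^2+(f_1z+x_1^3)\,w=z^3+f_2z^2+f_4z$$
and the point $p=(1:0:0:0)$ satisfy the hypotheses of Theorem \ref{thm:irrational}.
\end{lem}

\begin{proof}
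The surface avoids the singular points of $\bbP(1,1,2,3)$. It is non-singular at its unique point with $x_0=x_1=0$. In the chart $x_0=1$, the variable part of the equation contains $z,zx_1,z^2,zw$, which span the $1$-jets at any point with $z\neq0$. Being singular at such a point imposes four independent conditions on the $f_i$. So the general surface has no singular point with $x_0z\neq0$, and likewise none with $x_1z\neq0$. On $S\cap\{z=0\}$ the derivative in $w$ vanishes only at $p$, where the derivative in $z$ is $-f_4(1,0)\neq0$. Hence $S$ is a del Pezzo surface of degree $1$.

The curve $z=0$ is the union of the lines $M=\{z=w=0\}$ and $M'=\{z=w+x_1^3=0\}$. They meet only at $p$, with multiplicity $3$.

Let $C$ be a third line through $p$. The curve $C+\beta(C)\in|-2K|$ is given by $z=q(x_0,x_1)$, and on $C$ the coordinate $w$ is a cubic form in $x_0,x_1$. As $C\cdot(M+M')=2$, the line $C$ meets $z=0$ only at $p$. So $C$ is given by $z=cx_1^2$ and $w=x_1g$, with $c\in k^*$ and $g$ a quadratic form. Substituting, we find
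$$cf_4=g^2+x_1(cf_1+x_1)g-c^3x_1^4-c^2f_2x_1^2.$$
For fixed $f_1$ and $f_2$, these forms $f_4$ depend on four parameters. Quartic forms depend on five, so for general $f_4$ there is no such $C$.
\end{proof}

\subsection{An irrational nef class}
Let $S,p,M,M'$ be as in Theorem \ref{thm:irrational}, and choose a model with $E_8=M$. Consider the two conic classes
$$3H-E_1-E_2-E_3-E_4-E_i-2E_8,\qquad i=5,6.$$
Both have intersection number $2$ with $M$ and with $M'$. As no other line contains $p$, their members through $p$ are irreducible. The two classes have intersection number $1$, so one of these members is transversal to $M$ at $p$. After renumbering, it is the member $\Gamma$ of
$$F=3H-E_1-\dots-E_5-2E_8.$$
We put $\zeta=F+2K$. Then
$$\zeta^2=-4,\qquad\zeta\cdot K=\zeta\cdot M=\zeta\cdot M'=0.$$
For every line $E$, the Hodge index theorem gives $|\zeta\cdot E|=|\zeta\cdot(E+K)|\leq\sqrt8$, so $|\zeta\cdot E|\leq2$. Hence $L_n\cdot M=n$ and $L_n\cdot E\geq3n-2$ for $E\neq M$. So $L_n$ is ample.

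Let $Y\to S$ be the blow-up of the three infinitely near points common to $M$ and $M'$. We keep the same letters for classes on $S$ and their pull-backs. Let $e_1,e_2,e_3$ be the exceptional curves on $Y$, with squares $-2,-2,-1$, and put $\Theta=e_1+2e_2+3e_3$. Then
$$\Theta^2=-3,\qquad\Theta\cdot e_1=\Theta\cdot e_2=0,\qquad\Theta\cdot e_3=-1.$$
The strict transforms $\widetilde M\sim M-\Theta$ and $\widetilde M'\sim M'-\Theta$ are disjoint. Put $A=-3K-\Theta$, so that $A^2=6$ and $A\cdot\zeta=0$. The class $A$ is nef, because $2A\sim3\widetilde M+3\widetilde M'+4\Theta$ and $A$ is non-negative on every component of this divisor.

\begin{lem}\label{lem:involution}
There is an involution $\iota$ of $Y$ with $\iota^*A=5A+6\zeta$ and $\iota^*\zeta=-4A-5\zeta$.
\end{lem}

\begin{proof}
Let $G$ be the line in $|F-E_7|$. Since $M'\sim6H-2(E_1+\dots+E_7)-3E_8$, we have
$$N:=\widetilde M'+2E_6\sim\widetilde M+2G.$$
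These two divisors are disjoint, so they span a pencil without base points. As $F\cdot N=2$, this pencil and $|F|$ define a morphism $\varphi\colon Y\to\bbP^1\times\bbP^1$ of degree $2$. Since $\Gamma$ is transversal to $M$ at $p$, a general member of $|F|$ meets $\widetilde M$ in two distinct points. They have the same image, so $\varphi$ is separable. Let $\iota$ be the birational covering involution.

The reducible members of $|F|$ on $Y$ are
$$E_6+(F-E_6),\qquad G+E_7,\qquad\ell_{i8}+(F-\ell_{i8})\ \ (i\leq5),\qquad\widetilde\Gamma+e_1+e_2+e_3.$$
The degrees of $N$ on their components are $(0,2)$, $(0,2)$, $(1,1)$ and $(1,0,0,1)$. So $\varphi$ contracts exactly $E_6$, $G$, $e_1$ and $e_2$. Blow down $E_6$ and $G$ to obtain a surface $Y_0$. The map $Y_0\to\bbP^1\times\bbP^1$ contracts only $(-2)$-curves. So $Y_0$ is the minimal resolution of the normal double cover, and $\iota$ is regular on $Y_0$.

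We have $\widetilde M'\cdot(F-E_6)=\widetilde M\cdot E_7=0$. So each of $E_6$ and $G$ is a whole fibre of $\varphi$, as a set. Hence $\iota$ fixes their images in $Y_0$, and it lifts to an involution of $Y$ that preserves $E_6$ and $G$.

The class $\hat A=A+3E_6+3G$ is orthogonal to the four contracted curves. The difference $\hat A+\iota^*\hat A-\varphi^*\varphi_*\hat A$ is supported on these curves and orthogonal to them, so it vanishes. As $\hat A\cdot F=\hat A\cdot N=6$, we have $\varphi^*\varphi_*\hat A=6F+6N$. Therefore
$$A+\iota^*A=6(F+N-E_6-G)=6(\widetilde M'+E_6+E_7)=6(A+\zeta).$$
This is the first formula. Applying $\iota^*$ to it gives the second.
\end{proof}

Let $v_*=\ord_{e_3}$. It is the monomial valuation at $p$ with $t=3$, where $y=0$ is an equation of $M$.

\begin{prop}\label{prop:sup}
The class $P=A+\frac{\sqrt6}2\zeta$ is nef. The supremum of $v_*(D)$ over effective $D\simq L_n$ is $T:=15n-2\sqrt6$.
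\end{prop}

\begin{proof}
The Bertini involution exchanges $M$ and $M'$, so it lifts to $Y$. It satisfies $\beta^*A=A$ and $\beta^*\zeta=-\zeta$. By Lemma \ref{lem:involution}, the map $\iota^*\beta^*$ sends $A$ to $5A+6\zeta$ and $\zeta$ to $4A+5\zeta$. Its eigenvalues on this plane are $5\pm2\sqrt6$, with eigenvectors $A\pm\frac{\sqrt6}2\zeta$. So $P$ is the limit of the nef classes $2(5+2\sqrt6)^{-j}(\iota^*\beta^*)^jA$, and it is nef.

If $\widetilde D$ is the strict transform of $D$, then $\Theta\cdot\widetilde D=v_*(D)$. Hence
$$0\leq P\cdot\widetilde D=15n-2\sqrt6-v_*(D).$$
Conversely, put $b=\frac12(3n-\sqrt6)>0$. In $\Pic(Y)\otimes\bbR$ we have
$$L_n-\tfrac T3\Theta=\tfrac{\sqrt6}3P+(b+2n)\widetilde M+b\widetilde M',$$
which is pseudo-effective. Since $L_n$ is big, $L_n-\frac u3\Theta$ is big for every rational $u$ with $0\leq u<T$. This gives an effective $D\simq L_n$ with $v_*(D)\geq u$.
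\end{proof}

\subsection{Proof of Theorem \ref{thm:irrational}}
Proposition \ref{prop:sup} gives $\alpha(S,L_n)\leq4/T$. Suppose that an effective $D_0\simq L_n$ has threshold $\gamma<4/T$. Put $D=\gamma D_0$ and $\lambda=n\gamma$. As $n\geq9$, we have
\begin{equation}\label{eq:lambda}
\lambda<\frac{4n}{15n-2\sqrt6}<\frac5{18}<\frac27.
\end{equation}
Note that $\deg D=5\lambda$, $D\cdot M=\lambda$ and $D\cdot M'=9\lambda$. Write $D=aM+bM'+\Omega$. Then
\begin{equation}\label{eq:omega}
\Omega\cdot M'=9\lambda-3a+b,\qquad0\leq\Omega\cdot M\leq\Omega\cdot(M+3M')=28\lambda-8a.
\end{equation}
In particular $a<1$.

Let $S\to\bar S$ contract $M$ to a point $o$. Then $\bar S$ has degree $2$, and the image of $D$ is $\bar D\simq\lambda(-3K_{\bar S}+\zeta/n)$. It has degree $6\lambda$, and its intersection with any line lies between $\lambda(3-\frac2n)$ and $\lambda(3+\frac2n)$. So $\bar D$ is ample, and the second term in \eqref{eq:tau} gives
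$$\tau(\bar D)\leq\lambda\left(3+\tfrac2n\right)<\tfrac5{18}\cdot\tfrac{29}9<1.$$
By Lemma \ref{lem:curves}, all coefficients of $D$ are smaller than $1$. So Lemma \ref{lem:exists} gives a critical triple $(D,q,v)$ with $v=v_t$.

\begin{lem}
The point $q$ lies on $M$.
\end{lem}

\begin{proof}
Otherwise $(\bar D,q,v)$ is a critical triple on $\bar S$. By Proposition \ref{prop:key}, $v=v_B$ for a special curve $B\subset\bar S$.

Suppose that $B$ is cuspidal. In a model adapted to $\bar D$ we have
$$6m_4\leq3h-m_1-m_2-m_3\leq\deg\bar D+4m_4.$$
So $2m_4\leq\deg\bar D$, and $5\theta_B(\bar D)\leq3\deg\bar D=18\lambda<5$. This contradicts Lemma \ref{lem:special}.

Suppose that $B=B_1+B_2$ is tacnodal. Write $\bar D=c_1B_1+c_2B_2+\bar\Omega$ and $c=c_1+c_2$. Then
$$6\lambda-c=\deg\bar\Omega\geq2v(\bar\Omega)=6-4c,$$
so $c\geq2-2\lambda$ and $\deg\bar\Omega\leq8\lambda-2$. No line of $\bar S$ contains $o$, so $\mult_o\bar\Omega=\mult_o\bar D=\lambda+a$. The anticanonical curves through $o$ form a pencil without fixed components. Hence $\lambda\leq\deg\bar\Omega\leq8\lambda-2$, which contradicts \eqref{eq:lambda}.
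\end{proof}

We have $I(M)\leq(D-aM)\cdot M=\lambda+a$. So $a\geq1-\lambda$ by Lemma \ref{lem:smooth}.

Suppose that $M$ is not followed. Then $\mult_q(D-aM)\geq1$ by Lemma \ref{lem:slope}(i). An anticanonical curve through $q$ is irreducible, and it is non-singular at $q$ because it meets $M$ once. So the degree of any curve is at least its multiplicity at $q$. This gives $5\lambda\geq a+1\geq2-\lambda$, contradicting \eqref{eq:lambda}.

Hence $M$ is followed, and we may take $y=0$ to be its equation. Lemma \ref{lem:smooth} now gives
\begin{equation}\label{eq:a}
\lambda+a\geq I(M)\geq2-a,\qquad\text{so}\qquad a\geq1-\tfrac\lambda2.
\end{equation}

If $q\neq p$, then $q\notin M'$ and $\Omega\cdot M\geq I(M)\geq2-a$. By \eqref{eq:omega} and \eqref{eq:a}, we get $28\lambda\geq2+7a\geq9-\frac72\lambda$. So $\lambda\geq\frac27$, contradicting \eqref{eq:lambda}.

Thus $q=p$. If $t<3$, then $M$ and $M'$ both have initial form $y$. Lemma \ref{lem:slope}(ii) gives $a+b\leq1$ and $\Omega\cdot M'\geq v(\Omega)\geq1$. By \eqref{eq:omega} and \eqref{eq:a},
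$$9\lambda\geq1+3a-b\geq4a\geq4-2\lambda,$$
so $\lambda\geq\frac4{11}$. If $t>3$, then $M'$ has initial form $x^3$. Lemma \ref{lem:slope}(i) gives $3b\leq1$, so $v(\Omega)\geq(1-a)t$ and $\Omega\cdot M'\geq3(1-a)$. By \eqref{eq:omega}, we get $9\lambda\geq3-b\geq\frac83$, so $\lambda\geq\frac8{27}$. Both bounds contradict \eqref{eq:lambda}.

Therefore $t=3$ and $v=v_*$. By Proposition \ref{prop:sup}, we obtain $4=v_*(D)\leq\gamma T<4$. This contradiction proves that $\alpha(S,L_n)=4/T$.

Finally, each $\alpha_m(S,L_n)$ is rational. Indeed, the members of $|mL_n|$ have log resolutions of bounded length, so their thresholds take finitely many values. Hence $\alpha_m(S,L_n)>\alpha(S,L_n)$. \qed

\end{document}
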